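\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\title{Strongly Polynomial Equilibrium Computation\\
and the Hardness of Weighted Packets\\
in Polymatroid Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a strongly polynomial algorithm for the exact equilibrium of an
atomic splittable polymatroid congestion game with player-specific affine
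latencies of positive slope. For $n$ players and $m$ resources it performs
$O(n^3m^3\log(nm))$ submodular-function minimizations, and it accepts
arbitrary real ranks and player weights. The previous algorithm, due to
Harks (2026), needs integral ranks and $O(n^6m^{23})$ minimizations per
phase, with a number of phases that depends on the input length. To our
knowledge, no strongly polynomial bound was known even on parallel links.
We show that the equilibrium loads are the fixed point of an
$\ell_1$-contraction with factor $n/(n+1)$, and that a Newton step followed
by a short run of this contraction permanently removes one of $O(nm^2)$
possible errors. With one rounding step, the result extends to games in
which demands are split into packets of equal size.
We then answer Harks's question about packets of unequal size. Finding a
pure equilibrium is PLS-complete, even if the latencies are affine and
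common to all players, and each player only distributes her packets between
two parallel links.
\end{abstract}

\section{Introduction}

In a splittable congestion game, each of finitely many players spreads a
demand over resources whose latencies grow with the total load. The demand
may be arbitrarily divisible, as in the routing models of Orda, Rom, and
Shimkin~\cite{ORS} and Cominetti, Correa, and Stier-Moses~\cite{CCS}, or it
may consist of indivisible packets, as proposed by
Rosenthal~\cite{Rosenthal}. We study games in which the strategies of a
player are the bases of a polymatroid. The simplest examples are
\emph{singleton games}, where each player may use a given subset of parallel
links.

For player-specific affine latencies, the strategy spaces decide whether
equilibria can be found efficiently. On general networks the problem is
PPAD-complete, as shown by Klimm and Warode~\cite{KW}. Harks and
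Timmermans~\cite{HT} solved singleton games in polynomial time, and
Harks~\cite{Harks} recently extended this to all integral polymatroids. Both
algorithms compute equilibria of packet games and halve the packet size
until the continuous equilibrium can be recovered. Two questions remain.
\begin{enumerate}
\item The number of halvings grows with the encoding length of the data. Is
there an algorithm whose number of operations depends only on the numbers
of players and resources?
\item The scaling method needs a packet size common to all players.
Harks~\cite[Section~7.1]{Harks} asks whether weighted packet games can be
solved in polynomial time in the classes that admit pure equilibria.
\end{enumerate}
We answer the first question positively, and the second negatively unless
every problem in PLS can be solved in polynomial time. Each answer has to
overcome a structural obstacle.

\emph{First, a polymatroid has exponentially many constraints, and the game
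has no potential.} Strongly polynomial algorithms for convex problems
typically identify one constraint at a time and finish with a linear
system. With player-specific slopes there is in general no objective
function to guide this process, and the constraints are too many to be
identified individually. We replace the objective by a contraction whose
factor does not depend on the data, and we measure errors on pairs of
resources instead of subsets.

\emph{Second, a packet occupies only one resource.} Reductions for
congestion games usually let a strategy contain one resource for each
neighbor of a vertex in a cut problem. On parallel links, all neighbors must
act through a single load, and the players that carry their influence are
disturbed by this same load. We overcome the interference with a gadget in
which a small feedback signal moves a much heavier player.

\subsection{Our Results and Techniques}

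There are $n$ players and $m\ge2$ resources. All latencies are affine with
positive slopes.

\paragraph{Strongly polynomial computation.}
Our first result removes the dependence on the size of the numbers.

\begin{theorem*}[see Theorem~\ref{thm:strong}]
For arbitrary real polymatroid ranks, player weights, and player-specific
affine latencies, the equilibrium of the continuous game can be computed in
strongly polynomial time. The algorithm performs $O(n^3m^3\log(nm))$
submodular-function minimizations.
\end{theorem*}

For comparison, the algorithm of~\cite{Harks} requires integral ranks and
performs $O(n^6m^{23})$ minimizations in each of its scaling
phases~\cite[Remark~6.6]{Harks}.

Our algorithm does not discretize. It works with the vector of aggregate
loads, which we show to be the fixed point of a piecewise affine
$\ell_1$-contraction with factor $n/(n+1)$. An affine piece is described by
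one ordered partition of the resources per player. We assign to each piece
a \emph{defect}, which is one of $O(nm^2)$ numbers determined by the unknown
equilibrium. The defect of the current piece is at most the current distance
to the equilibrium. Conversely, the fixed point of the piece is within
$nm^3$ times its defect of the equilibrium. Solving one linear system and
applying the contraction $O(n\log(nm))$ times therefore lowers the defect,
and this can happen only $O(nm^2)$ times.

Combined with the proximity theorem of~\cite{Harks}, the algorithm also
solves unweighted packet games with a number of operations polynomial in $n$
and $m$, provided that rounding down is allowed
(Corollary~\ref{cor:packets}).

\paragraph{Weighted packets.}
Weights are harmless in the continuous game, but they change the complexity
of the packet game. If the slopes do not depend on the player, a weighted
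potential guarantees pure equilibria. We show that finding one is as hard as
local search in general.

\begin{theorem*}[see Theorem~\ref{thm:hard}]
Computing a pure equilibrium of a weighted singleton packet game is
PLS-complete, even if all players have the same affine latencies and each
player can use only two resources. It is also PLS-complete if each player
has one packet and two resources, and the latencies of different players
differ by additive constants.
\end{theorem*}

The second statement shows that the difficulty persists when there are few
packets, so better proximity bounds cannot remove it. We reduce from local
maximum cut. A Boolean circuit made of very light players reads the current
cut and selects a vertex that can improve. The gadgets on the edges at this
vertex are then steered so that its player sees the gain of the move.

\subsection{Further Related Work}

For player-independent affine latencies, equilibria of the continuous game
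minimize a convex quadratic potential~\cite{CCS}. In singleton games this is
a separable quadratic flow problem, which V\'egh~\cite{Vegh} solves in
strongly polynomial time. That approach covers neither player-specific
slopes nor general polymatroids. OpenAI has recently released a strongly
polynomial algorithm for linear programming; see Fearnley~\cite{Fearnley}.
We do not use it, and we know of no polynomial-size linear program for our
problem. Bhaskar and Lolakapuri~\cite{BL} treat convex latencies on parallel
links in time exponential in $n$ or in $m$. Harks, Klimm, and
Peis~\cite{HKP} give a pseudo-polynomial algorithm for unweighted packet
games on polymatroids.

Several ideas in our algorithm have precedents. Parametrizing strategies by
the aggregate goes back to Selten~\cite{Selten}, and Swamy~\cite{Swamy}
recovers individual flows from total flows by quadratic programming. Crandall
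and Tartar~\cite{CT} relate monotone sum-preserving maps to
$\ell_1$-nonexpansiveness. Turning a fixed contraction factor into a
strongly polynomial bound is the idea behind the analyses of policy
iteration by Ye~\cite{Ye} and by Hansen, Miltersen, and Zwick~\cite{HMZ}.
Solving a linear system to jump over empty scales is also central
to~\cite{Vegh}. Goemans, Gupta, and Jaillet~\cite{GGJ} use unions and
intersections to bound the number of scales of a submodular function, and
the form of this argument that we need appears in the proof
of~\cite[Lemma~5.11]{Harks}.

Finding a pure equilibrium of a congestion game is PLS-complete in
general~\cite{FPT}, but it is easy in unweighted matroid games~\cite{ARV08}.
Weighted matroid games with one unit per resource still have pure
equilibria~\cite{ARV09}. Gairing, L\"ucking, Mavronicolas, and
Monien~\cite{GLMM} compute them in polynomial time for unsplittable weights
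on restricted identical links. The weighted potential for affine latencies
is due to Fotakis, Kontogiannis, and Spirakis~\cite{FKS}. Mavronicolas,
Milchtaich, Monien, and Tiemann~\cite{MMMT} introduced games with
player-specific constants. Fotakis et al.~\cite{Fotakis20} prove
PLS-completeness for weighted games with linear latencies in which the
strategies are paths in a network. Simulating a circuit by gates of rapidly
decreasing influence is a standard device for local maximum
cut~\cite{SY,ET}; we adapt it to parallel links.

\subsection{Organization}

Section~\ref{sec:model} defines the games. Section~\ref{sec:contraction}
constructs the contraction, and Section~\ref{sec:algorithm} derives the
strongly polynomial algorithm. Section~\ref{sec:hardness}, which does not
depend on the two preceding sections, proves the hardness result.
Section~\ref{sec:open} lists open problems.

\section{Polymatroid Congestion Games}
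\label{sec:model}

\subsection{Polymatroid bases}

Let $E$ be the set of resources, and write $u(S)=\sum_{e\in S}u_e$. A
\emph{rank function} is a nondecreasing submodular function
$\rho:2^E\to\R$ with $\rho(\varnothing)=0$. Its base polytope is
\[
 B(\rho)=\{u\in\R_{\ge0}^E: u(S)\le\rho(S)\text{ for all }S\subseteq E,\
 u(E)=\rho(E)\}.
\]
For $u\in B(\rho)$, the \emph{slack} $\sigma(S)=\rho(S)-u(S)$ is nonnegative
and submodular. Hence
\begin{equation}
\label{eq:subadditive}
 \max\{\sigma(S\cap S'),\sigma(S\cup S')\}\le\sigma(S)+\sigma(S').
\end{equation}
A set with slack zero is \emph{tight}. We use two classical facts.

\begin{proposition}[Greedy criterion; see \cite{FujBook}]
\label{prop:greedy}
A base $u$ minimizes $\langle\nu,\cdot\rangle$ over $B(\rho)$ if and only if
every level set $\{e:\nu_e\le c\}$, $c\in\R$, is tight at $u$.
\end{proposition}

\begin{proposition}[Decomposition algorithm \cite{Fuj80,Groenevelt}]
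\label{prop:decomposition}
A separable strictly convex quadratic function can be minimized over
$B(\rho)$ with $O(m)$ submodular-function minimizations and polynomially
many further arithmetic operations. Each minimized function is a minor of
$\rho$ minus a vector, and this vector is obtained by equalizing the partial
derivatives on a subset of $E$ subject to a prescribed sum.
\end{proposition}

\subsection{Strategies, costs, and equilibria}

Player $i\in\{1,\dots,n\}$ has a rank function $\rho_i$, a weight $w_i>0$,
and latencies $c_{i,e}(L)=a_{i,e}L+b_{i,e}$ with $a_{i,e}>0$. In a profile
$x=(x_i)_i$, the load of resource $e$ and the cost of player $i$ are
\[
 L_e=\sum_jw_jx_{j,e},\qquad C_i(x)=\sum_{e\in E}x_{i,e}\,c_{i,e}(L_e).
\]
In the \emph{continuous game}, player $i$ chooses $x_i\in B(\rho_i)$. In the
\emph{packet game}, the ranks are integral and she chooses
$x_i\in B(\rho_i)\cap\Z^E$. An \emph{equilibrium} is a profile in which no
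player can lower her cost by changing her strategy. A game is
\emph{unweighted} if all $w_i$ equal one. Any other common packet size that
divides all rank values reduces to this case by scaling. In a
\emph{singleton game}, player $i$ has a demand $d_i$ and a set $E_i$ of
usable resources, and $\rho_i(S)$ equals $d_i$ if $S$ meets $E_i$ and zero
otherwise.

The cost $C_i$ is separable and convex in $x_i$. A profile of a packet game
is therefore an equilibrium exactly if no player gains by feasibly moving a
single packet to another resource~\cite[Theorem~3.1]{HKP}. Adding the same
constant to all latencies does not change the equilibria, so negative
intercepts cause no difficulty.

As noted in~\cite[Section~7.1]{Harks}, replacing $x_i$ by $w_ix_i$ and
$\rho_i$ by $w_i\rho_i$ turns a weighted continuous game into an unweighted
one. In Sections~\ref{sec:contraction} and~\ref{sec:algorithm} we thus take
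$w_i=1$. The marginal costs are then
\[
 \mu_{i,e}(x)=a_{i,e}(L_e+x_{i,e})+b_{i,e},
\]
and $x$ is an equilibrium of the continuous game if and only if each $x_i$
minimizes $\langle\mu_i(x),\cdot\rangle$ over $B(\rho_i)$.

\subsection{Model of computation}

Rank functions are given by value oracles. An algorithm is \emph{strongly
polynomial} if its number of arithmetic operations, comparisons, and oracle
calls is bounded by a polynomial in $n$ and $m$, and if, on rational data,
all intermediate numbers have length polynomial in that of the input and the
oracle answers. Submodular-function minimization~\cite{Iwata} and the
solution of linear equations~\cite{Edmonds} have such algorithms, and these
also apply to real data.

\section{A Contraction on Aggregate Loads}
\label{sec:contraction}

For a tentative load vector $z\in\R^E$, define the \emph{response} of player
$i$ by
\begin{equation}
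\label{eq:response}
 \xi_i(z)=\operatorname*{arg\,min}_{u\in B(\rho_i)}\;
 \sum_{e\in E}\Bigl(\frac{a_{i,e}}2(u_e+z_e)^2+b_{i,e}u_e\Bigr).
\end{equation}
This is a weighted Euclidean projection of an affine function of $z$, so
$\xi_i$ is continuous. The gradient of the objective at $u$ has the entries
$a_{i,e}(u_e+z_e)+b_{i,e}$. If $z$ is the load vector of a profile $x$ and
$u=x_i$, these are the marginal costs. Consequently,
\begin{equation}
\label{eq:consistent}
 x\text{ is an equilibrium}\quad\Longleftrightarrow\quad
 x_i=\xi_i(z)\text{ for all }i,\text{ where }z=\sum_jx_j.
\end{equation}

\begin{definition}[Patterns]
A \emph{pattern} is an ordered partition $\cP_i=(K_1,\dots,K_r)$ of $E$ into
nonempty blocks. Its \emph{chain} consists of $S_0=\varnothing$ and the sets
$S_j=K_1\cup\dots\cup K_j$. Let $\xi_i^{\cP_i}(z)$ be the unique vector $u$
such that $u(S_j)=\rho_i(S_j)$ for all $j$ and $a_{i,e}(u_e+z_e)+b_{i,e}$ is
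constant on every block. The \emph{pattern of player $i$ at $z$}, written
$\cP_i(z)$, groups the resources by the value of
$a_{i,e}(\xi_{i,e}(z)+z_e)+b_{i,e}$, in increasing order.
\end{definition}

The vector $u=\xi_i^{\cP_i}(z)$ need not be a base. It is given explicitly,
for $e\in K=K_j$ and with the index $i$ omitted, by
\begin{equation}
\label{eq:block}
 u_e+z_e=q_e\Bigl(z(K)+\rho(S_j)-\rho(S_{j-1})
 +\sum_{f\in K}\frac{b_f}{a_f}\Bigr)-\frac{b_e}{a_e},
 \qquad q_e=\frac{1/a_e}{\sum_{f\in K}1/a_f}.
\end{equation}

\begin{lemma}[Responses are nonexpansive]
\label{lem:nonexpansive}
We have $\xi_i(z)=\xi_i^{\cP_i(z)}(z)$. The map $z\mapsto\xi_i(z)+z$ is
nonexpansive in the $\ell_1$-norm, and so is
$z\mapsto\xi_i^{\cP_i}(z)+z$ for every fixed pattern $\cP_i$.
\end{lemma}

\begin{proof}
By first-order optimality and Proposition~\ref{prop:greedy}, the chain of
$\cP_i(z)$ is tight at $\xi_i(z)$. This proves the identity. By
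\eqref{eq:block}, the linear part of $\xi_i^{\cP_i}(z)+z$ redistributes each
block sum $z(K)$ in the proportions $q_e$. Its matrix is nonnegative with
column sums one, so it is nonexpansive.

Now restrict $\xi_i(z)+z$ to a segment. The restriction is continuous, and
at every point it agrees with one of finitely many affine maps. Two of these
maps that differ on the segment agree in at most one point of it. Between
consecutive such points the restriction coincides with a single affine map.
Summing over these subsegments proves nonexpansiveness.
\end{proof}

For a tuple $\cP=(\cP_i)_i$ of patterns, put
\[
 G(z)=\frac1{n+1}\sum_{i=1}^n\bigl(\xi_i(z)+z\bigr),\qquad
 G^{\cP}(z)=\frac1{n+1}\sum_{i=1}^n\bigl(\xi_i^{\cP_i}(z)+z\bigr).
\]

\begin{theorem}[Contraction]
\label{thm:contraction}
The maps $G$ and $G^{\cP}$ are $\ell_1$-contractions with factor $n/(n+1)$.
If $z^*$ is the fixed point of $G$, then $x^*=(\xi_i(z^*))_i$ is the unique
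equilibrium.
\end{theorem}

\begin{proof}
Each map is a sum of $n$ nonexpansive maps divided by $n+1$. The equation
$G(z)=z$ is equivalent to $\sum_i\xi_i(z)=z$, so the second claim follows
from \eqref{eq:consistent} and Banach's theorem.
\end{proof}

\section{Defects and Exact Computation}
\label{sec:algorithm}

Iterating $G$ converges quickly but need not terminate. Let $z^{\cP}$ be the
fixed point of the affine map $G^{\cP}$. It is found by solving a linear
system, and passing from $z$ to $z^{\cP(z)}$, where
$\cP(z)=(\cP_i(z))_i$, is a Newton step. We now bound the error of this
step.

\subsection{The defect of a pattern}

Let $\sigma_i$ be the slack function of $x_i^*$, and let
$\mu^*_{i,e}=\mu_{i,e}(x^*)$. For distinct resources $e,f$, define
\[
 \kappa_i(e,f)=\min\{\sigma_i(S):e\in S,\ f\notin S\},\qquad
 \gamma_i(e,f)=\frac{|\mu^*_{i,e}-\mu^*_{i,f}|}{a_{i,e}+a_{i,f}}.
\]
Both are measured in units of load. A pattern that places $e$ before $f$
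predicts $\kappa_i(e,f)=0$, and a pattern that places them in one block
predicts $\gamma_i(e,f)=0$.

\begin{definition}[Defect]
The \emph{defect} $\delta(\cP)$ is the maximum, over all players $i$, of the
values $\kappa_i(e,f)$ with $e$ in an earlier block of $\cP_i$ than $f$ and
the values $\gamma_i(e,f)$ with $e\ne f$ in the same block of $\cP_i$.
\end{definition}

Although there are exponentially many patterns, the defect takes at most
$3n\binom m2$ different values. It is used only in the analysis.

\begin{lemma}[Distance bounds the defect]
\label{lem:lower}
For every $z\in\R^E$, we have $\delta(\cP(z))\le\|z-z^*\|_1$.
\end{lemma}

\begin{proof}
Fix a player and omit her index. Put $D=\|z-z^*\|_1$ and
$v=(\xi(z)+z)-(x^*+z^*)$. Lemma~\ref{lem:nonexpansive} gives
$\|v\|_1\le D$, and therefore $\|\xi(z)-x^*\|_1\le2D$.

If $e$ is in an earlier block than $f$, some set $S$ of the chain contains
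$e$ but not $f$. This set is tight at $\xi(z)$. Since $\xi(z)$ and $x^*$
have the same total,
\[
 \kappa(e,f)\le\sigma(S)=\xi(z)(S)-x^*(S)\le\tfrac12\|\xi(z)-x^*\|_1\le D.
\]
If $e$ and $f$ share a block, then $\mu^*_e+a_ev_e=\mu^*_f+a_fv_f$. Hence
$|\mu^*_e-\mu^*_f|\le(a_e+a_f)D$.
\end{proof}

\begin{lemma}[The defect bounds the Newton error]
\label{lem:upper}
Every tuple $\cP$ of patterns satisfies
$\|z^{\cP}-z^*\|_1\le nm^3\,\delta(\cP)$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(\cP)$. Fix a player, omit her index, and let
$S_0,\dots,S_r$ be the chain of her pattern.

\emph{The chain is nearly tight.} Let $S=S_j$ with $0<j<r$. For $e\in S$ and
$f\notin S$, choose a set $S_{e,f}$ that attains $\kappa(e,f)$. Then
$\sigma(S_{e,f})\le\delta$, and
\[
 S=\bigcup_{e\in S}\ \bigcap_{f\notin S}S_{e,f}.
\]
Repeated use of \eqref{eq:subadditive} gives
$\sigma(S)\le|S|\,|E\setminus S|\,\delta\le m^2\delta/4$. The sets $S_0$ and
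$S_r$ have slack zero.

\emph{The affine response is nearly correct at $z^*$.} Let $u$ be the value
at $z^*$ of the affine response for her pattern, and put $v=u-x^*$. On the
block $K=K_j$, the quantity $\mu^*_e+a_ev_e$ is constant, and
$v(K)=\sigma(S_j)-\sigma(S_{j-1})$. Solving these equations yields
\[
 v_e=q_e\,v(K)+\sum_{f\in K\setminus\{e\}}\frac{q_f}{a_e}\,(\mu^*_f-\mu^*_e)
 \qquad(e\in K).
\]
For $f\ne e$ we have $q_f\le a_e/(a_e+a_f)$. Each term of the last sum
therefore has absolute value at most $\gamma(e,f)\le\delta$. Summing over
all resources,
\[
 \|v\|_1\le2\sum_{j=1}^{r-1}\sigma(S_j)+m(m-1)\delta
 \le m(m-1)\Bigl(\frac m2+1\Bigr)\delta\le m^3\delta.
\]

\emph{The fixed points are close.} Averaging over the players gives
$\|G^{\cP}(z^*)-z^*\|_1\le nm^3\delta/(n+1)$. By
Theorem~\ref{thm:contraction},
\[
 \|z^{\cP}-z^*\|_1\le\frac n{n+1}\|z^{\cP}-z^*\|_1+\frac{nm^3\delta}{n+1},
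\]
which is the claim.
\end{proof}

\subsection{The algorithm}

Put $I=n\lceil\log_2(2nm^3)\rceil$.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Algorithm 1} \textsc{Newton-Contract}.
\begin{enumerate}[leftmargin=2em,itemsep=2pt,topsep=4pt]
\item Set $z=0$.
\item Compute the responses at $z$ and their patterns $\cP=\cP(z)$.
\item Solve the linear system $G^{\cP}(y)=y$.
\item If $G(y)=y$, return $(\xi_i(y))_i$.
\item Apply $G$ to $y$ exactly $I$ times, call the result $z$, and go to
Step~2.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}[Strongly polynomial computation]
\label{thm:strong}
For arbitrary real ranks, positive weights, and player-specific affine
latencies with positive slopes, the equilibrium of the continuous game can
be computed in strongly polynomial time. Algorithm~1 returns it after at
most $3n\binom m2+1$ rounds, using $O(n^3m^3\log(nm))$ submodular-function
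minimizations in total.
\end{theorem}

\begin{proof}
Weights are removed as in Section~\ref{sec:model}. The output is correct by
Theorem~\ref{thm:contraction}.

Consider a round with patterns $\cP$ that does not stop. Then
$y=z^{\cP}\ne z^*$, so $\delta(\cP)>0$ by Lemma~\ref{lem:upper}. Let $z$ be
the vector computed in Step~5. Since $(n/(n+1))^n\le1/2$,
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\[
 \delta(\cP(z))\le\|z-z^*\|_1\le\frac{\|z^{\cP}-z^*\|_1}{2nm^3}
 \le\frac{\delta(\cP)}2.
\]
Thus the rounds that do not stop have pairwise different defects, and there
are at most $3n\binom m2$ of them. A round computes all $n$ responses at
$O(I)$ points. By Proposition~\ref{prop:decomposition}, each response costs
$O(m)$ minimizations. This gives the stated count.

It remains to bound the size of the numbers for rational data. By
\eqref{eq:block}, the coefficients of each map $G^{\cP}$ have a common
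denominator and numerators of polynomial length, uniformly in $\cP$. The
vector $y$ depends only on $\cP$ and has polynomial length. Each application
of $G$ is an application of some map $G^{\cP'}$. It therefore adds only
polynomially many bits to the numerators and the common denominator of the
iterate, and there are $I$ applications before the next linear system is
solved. The vectors used in Proposition~\ref{prop:decomposition} have the
form \eqref{eq:block}, so they too have polynomial length.
\end{proof}

\subsection{Packets of equal size}

For unweighted games with integral ranks, we use three results stated
in~\cite{Harks}. Let $\Lambda=(m-1)(nm(m+1)/2+1)$, which is an integer.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item Every equilibrium of the packet game differs from the continuous
equilibrium by at most $\Lambda$ in each
coordinate~\cite[Corollary~5.9]{Harks}.
\item Suppose that each $\underline x_i\ge0$ is integral and lies below a
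base of $\rho_i$. Imposing $x_i\ge\underline x_i$ and subtracting
$\underline x_i$ gives a strategically equivalent game with integral ranks
and the same slopes. Each of its rank values costs one submodular-function
minimization~\cite[Section~6.1]{Harks}.
\item If no player has more than $Q\ge1$ packets, the algorithm
of~\cite{HKP} finds an equilibrium in $O(n^2mQ^3)$ updates, each of which
takes $O(nm)$ minimizations and cost
comparisons~\cite[Section~6.1]{Harks}.
\end{enumerate}

\begin{corollary}[Unweighted packet games]
\label{cor:packets}
An equilibrium of an unweighted packet game can be computed by rounding down
$nm$ numbers and performing a strongly polynomial computation.
\end{corollary}

\begin{proof}
Compute $x^*$ by Theorem~\ref{thm:strong}, and put
$\underline x_{i,e}=\max\{0,\lfloor x^*_{i,e}\rfloor-\Lambda-1\}$. In the
restricted game of (b), each player has at most $m(\Lambda+2)$ packets. By
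(c) we find one of its packet equilibria, which corresponds to a profile
$\hat x\ge\underline x$. The profile $x^*$ remains the continuous
equilibrium after the restriction. Applying (a) to the restricted game gives
$\hat x_{i,e}\ge x^*_{i,e}-\Lambda\ge\underline x_{i,e}+1$ whenever
$\underline x_{i,e}>0$. Hence the restriction excludes no feasible move of a
single packet at $\hat x$, and $\hat x$ is an equilibrium of the original
packet game.
\end{proof}

\section{Hardness of Weighted Packet Games}
\label{sec:hardness}

In this section all data are rational, and the slopes $a_{i,e}=a_e$ do not
depend on the player. The function
\begin{equation}
\label{eq:potential}
 \Phi(x)=\sum_{e\in E}\Bigl[\frac{a_e}2\Bigl(L_e^2+\sum_iw_i^2x_{i,e}^2\Bigr)
 +\sum_iw_ib_{i,e}x_{i,e}\Bigr]
\end{equation}
differs from $w_iC_i(x)$ by a term that does not depend on $x_i$. The
equilibria of the packet game are therefore the local minima of $\Phi$ under
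moves of one packet. In particular, they exist, and for singleton games the
problem of finding one belongs to PLS.

\begin{theorem}[Weighted packets]
\label{thm:hard}
Computing an equilibrium of a weighted singleton packet game in which every
player can use two resources is PLS-complete in each of the following cases.
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=2pt]
\item The affine latencies do not depend on the player.
\item Every player has one packet, and the slopes do not depend on the
player.
\end{enumerate}
\end{theorem}

We construct a game of type (ii) and convert it to type (i) at the end.
Until then, every player has one packet and two resources, and resource $e$
has a common \emph{latency} $a_eL_e+b_e$. The \emph{effect} of player $j$ on
$e$ is $a_ew_j$. The \emph{pressure} $P_j(e)$ is the total effect of the
other players that are on $e$. If $j$ chooses $e$, she experiences the
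latency
\[
 \lambda_j(e)=b_e+a_ew_j+P_j(e).
\]
This is her cost, with one exception: certain players, called \emph{probes},
pay an additional constant \emph{surcharge} on one of their resources.

\subsection{Circuits of light players}

We first show how to evaluate a circuit with little influence on the
resources that it reads. Consider a Boolean circuit with nodes $1,\dots,g$
in topological order. Each node is an input or a NOR gate with one or two
predecessors. There are $t\ge1$ outputs, each attached to a node. Put
$M=8(g+t)$.

\begin{lemma}[Circuit simulation]
\label{lem:circuit}
Let $0<\tau\le H$ and $\omega,\bar\omega>0$. Suppose that every input $h$ is
assigned a resource $e_h$ and a threshold $\theta_h\in[-H,H]$, that every
output $o$ is assigned a resource $f_o$ and a weight
$\omega_o\in(0,\bar\omega]$, and that
\begin{equation}
\label{eq:budget}
 a_{e_h}\omega\le\tau\quad\text{for all inputs }h,\qquad
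 M^{4g}H\bar\omega\le\tau\omega.
\end{equation}
In polynomial time, one can add new resources and players with the following
properties. The only new players that can use old resources are a probe of
weight $\omega$ for each $e_h$ and an output player of weight $\omega_o$ for
each $f_o$.

Assume that no other players use the new resources, and that in the complete
game the latencies of all $e_h$ and $f_o$ lie in $[-H,H]$ in every profile.
Consider an equilibrium in which each probe $j$ satisfies
$\lambda_j(e_h)\ge\theta_h+\tau$ or $\lambda_j(e_h)\le\theta_h-\tau$, and
read these cases as the input bits $1$ and $0$, respectively. Then output
player $o$ is on $f_o$ if and only if output $o$ of the circuit equals $1$.
\end{lemma}

\begin{proof}
Put
\[
 \alpha=H/\bar\omega,\qquad X_h=HM^{2(g-h+1)},\qquad Y_h=X_h/M,\qquad
 Z_h=(X_h+Y_h)/2.
\]
Node $h$ receives two resources $h^+,h^-$ and a \emph{node player} of weight
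$X_h/\alpha$ who chooses between them. Resource $h^+$ has slope $\alpha$ and
intercept $-X_h/2$. We say that $h$ is \emph{true} if its node player is on
$h^+$. For every predecessor $h$ of a gate $k$, add a \emph{wire} of weight
$Y_k/\alpha$ with resources $h^+$ and $k^+$. If output $o$ is attached to
$h$, its output player has the resources $h^+$ and $f_o$.

\emph{Wires and outputs.} The node player has effect $X_h$ on $h^+$, and
each of the at most two incoming wires has effect $Y_h$. Each outgoing wire
or output player has effect at most $X_h/M^2$, so their total effect is at
most $Y_h/8$. Since $M\ge16$, the latency of $h^+$ is at least $X_h/2$ if
$h$ is true and at most $-X_h/4$ otherwise. It always lies in $[-X_h,X_h]$.
The other resource of an outgoing wire or output player thus has a latency
of absolute value at most $X_h/M^2<X_h/4$. In an equilibrium, such a player
is therefore on her other resource if and only if $h$ is true.

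\emph{Gates.} For a gate $h$, give $h^-$ slope $\alpha$ and intercept
$(Y_h-X_h)/2$. The node player pays $Z_h$ there. On $h^+$ she pays at least
$X_h/2+Y_h>Z_h$ if an incoming wire is present, and at most
$X_h/2+Y_h/8<Z_h$ otherwise. Hence $h$ is true exactly if none of its
predecessors is.

\emph{Inputs.} For an input $h$, give $h^-$ slope $Y_h/\omega$. By
\eqref{eq:budget}, the effect of the node player on $h^-$ is
\[
 \varepsilon_h=\frac{X_hY_h}{\alpha\omega}
 \le\frac{M^{4g-1}H\bar\omega}{\omega}<\tau.
\]
Give $h^-$ the intercept $(X_h-Y_h)/2-\varepsilon_h$. The probe chooses
between $e_h$ and $h^-$, and on $e_h$ she pays the surcharge
\begin{equation}
\label{eq:surcharge}
 \beta_h\,a_{e_h}\omega,\qquad\text{where}\quad
 \beta_h=\Bigl\lfloor\frac{Z_h-\theta_h}{a_{e_h}\omega}\Bigr\rfloor\ge0.
\end{equation}
The surcharge lies in $(Z_h-\theta_h-\tau,\,Z_h-\theta_h]$. On $e_h$, the
probe thus pays more than $Z_h$ for bit $1$ and at most $Z_h-\tau$ for bit
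$0$. On $h^-$ she pays $Z_h$ or $Z_h-\varepsilon_h$. So she is on $h^-$
exactly for bit $1$. The node player pays $X_h/2+Y_h/2$ on $h^-$ if the
probe is there, and $X_h/2-Y_h/2$ otherwise. On $h^+$ she pays between
$X_h/2$ and $X_h/2+Y_h/8$. Hence $h$ is true exactly for bit $1$, and the
lemma follows by induction over the nodes.
\end{proof}

\subsection{Vertex players and edge gadgets}

An instance of \emph{local maximum cut} is a graph $(V,F)$ with positive
integer edge weights $J_{uv}$. Given $\chi\in\{0,1\}^V$, call a vertex $u$
\emph{unhappy} if
\[
 \sum_{uv\in F:\ \chi_v=\chi_u}J_{uv}>\sum_{uv\in F:\ \chi_v\ne\chi_u}J_{uv}.
\]
Finding $\chi$ with no unhappy vertex is PLS-complete, as shown by
Sch\"affer and Yannakakis~\cite{SY}. We may assume $F\ne\varnothing$. Put
\[
 R=1+\sum_{uv\in F}J_{uv},\qquad \Delta=2000\cdot24^8R,\qquad T=\Delta+6R.
\]
Two further parameters, $A$ and $W$, are fixed in \eqref{eq:parameters}.

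Each vertex $u$ has two resources $u^0,u^1$ with slope $1$ and intercept
$0$. A \emph{vertex player} of weight $W$ chooses between them, and we write
$\chi_u=k$ if she is on $u^k$. We then call $u^k$ \emph{occupied} and
$u^{1-k}$ \emph{vacant}.

For every edge $uv$ and every $k\in\{0,1\}$, we build a gadget with the two
\emph{ports} $p=u^k$ and $q=v^k$. Write $J=J_{uv}$. The gadget is symmetric
in its ports. For port $p$ it has two private resources,
\[
 r_p:\quad\text{slope }A,\ \ b_{r_p}=J-AJ-T;\qquad\quad
 s_p:\quad\text{slope }\frac{AW}{10\Delta},\ \
 b_{s_p}=b_{r_p}+\Delta-\frac{3W}{20}.
\]
It contains one \emph{switch}, and a \emph{link} and a \emph{sensor} for
each port.
\begin{center}
\begin{tabular}{llll}
player & resources & weight & effects\\\hline
switch & $r_p,\ r_q$ & $W/A$ & $W,\ W$\\
link of $p$ & $r_p,\ p$ & $J$ & $AJ,\ J$\\
sensor of $p$ & $r_p,\ s_p$ & $\Delta/A$ & $\Delta,\ W/10$
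\end{tabular}
\end{center}
The switch and the vertex players prefer the resource with the smaller
pressure. Comparing the latencies of the other two types gives
\begin{align}
 \text{the link prefers }p&\quad\Longleftrightarrow\quad P(r_p)-P(p)>T,
 \label{eq:link}\\
 \text{the sensor prefers }r_p&\quad\Longleftrightarrow\quad
 P(r_p)<P(s_p)-W/20,\label{eq:sensor}
\end{align}
where $P$ is the pressure felt by the player concerned. The reverse strict
inequalities give the opposite preferences.

The link of $p$ charges the edge weight $J$ to the vertex player by sitting
on $p$. We control its position with two kinds of circuits.

\paragraph{The main circuit.}
Its input is $\chi$. For every port $p$ of every gadget it has four output
players: an \emph{enabler} with effect $W/10$ on $s_p$, and three
\emph{biases} with effects $T-2R$, $3R$, and $\Delta$ on $r_p$. All of them
have weight at most $T/A$.

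If no vertex is unhappy, all outputs are $0$. Otherwise let $u$ be the first
unhappy vertex. For each neighbor $v$ with $\chi_v=\chi_u$, the circuit
activates both gadgets of the edge $uv$. The gadget whose ports are both
vacant is put in \emph{release mode}, and the gadget whose ports are both
occupied is put in \emph{charge mode}. Let $p$ be the port of $u$ and $q$
the port of $v$. In both modes, the circuit sends the enabler to $s_q$ and
the bias $T-2R$ to $r_p$. It sends the bias $3R$ to $r_q$ in release mode,
and the bias $\Delta$ to $r_q$ in charge mode. All other outputs are $0$.

This function has a NOR circuit of polynomial size that depends only on the
weighted graph. With $g$ and $M$ taken from this circuit, set
\begin{equation}
\label{eq:parameters}
 A=16M^{4g}T,\qquad W=200AR.
\end{equation}
We apply Lemma~\ref{lem:circuit} with the input resources $u^1$ and
\[
 H=2W,\qquad\theta=W/2,\qquad\tau=W/4,\qquad\omega=1/2,\qquad\bar\omega=T/A.
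\]
Condition \eqref{eq:budget} holds.

\paragraph{The local circuits.}
For each port $q$ of each gadget, with opposite port $p$, we add a circuit
consisting of one input and one negation. Here $g=2$ and $M=24$. It reads
$s_q$, and its output player, the \emph{pusher}, has effect $5R$ on $r_p$.
We apply Lemma~\ref{lem:circuit} with
\[
 H=2W,\qquad\theta=b_{s_q}+\frac W{100}+\frac{3W}{20},\qquad
 \tau=\frac W{20},\qquad\omega=\frac{\Delta}{10A},\qquad
 \bar\omega=\frac{5R}A.
\]
The probe has effect $W/100$ on $s_q$, and \eqref{eq:budget} holds by the
choice of $\Delta$.

This completes the game. All its numbers have polynomial length, and it can
be constructed in polynomial time.

\subsection{Equilibria give locally maximal cuts}

We first check the remaining hypotheses of Lemma~\ref{lem:circuit}. Apart
from the vertex player, the players that can use $u^k$ have total effect
less than $R$. Apart from the switch, the players that can use $r_p$ have
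total effect at most
\begin{equation}
\label{eq:small}
 AJ+(T-2R)+3R+\Delta+\Delta+5R\le AJ+3T\le AR=W/200.
\end{equation}
The total effect on $s_p$ is at most $21W/100$. Also
$-W/200\le b_{r_p}\le0$ and $-W/5\le b_{s_p}\le0$. So all these latencies,
and all thresholds, lie in $[-2W,2W]$.

A probe of the main circuit experiences a latency of at least $W$ on $u^1$
if $\chi_u=1$, and of at most $R\le W/4$ otherwise. In every equilibrium,
the main circuit therefore computes its function of $\chi$. The probe of a
local circuit experiences $b_{s_q}+W/100$ plus $0$, $W/10$, or $W/5$. Hence,
in every equilibrium,
\begin{equation}
\label{eq:pusher}
 \text{the pusher is on }r_p\text{ unless the enabler and the sensor of $q$
 are both on }s_q.
\end{equation}

The next lemma is the core of the reduction. In release mode, the latency of
$r_p$ has to be high to drive the switch away, and then low to take the link
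back. A constant bias cannot do both. The sensor and the pusher supply the
difference, depending on the position of the switch.

\begin{lemma}[Steering a link]
\label{lem:steer}
Consider an equilibrium and an active gadget, and let $p$ be the port of the
selected unhappy vertex. In release mode, the link of $p$ is not on $p$. In
charge mode, it is on $p$.
\end{lemma}

\begin{proof}
\emph{Sensors and pushers.} The enabler of $p$ is absent, so the sensor of
$p$ feels a pressure of at most $W/100$ on $s_p$. By \eqref{eq:sensor} she
is on $s_p$. By \eqref{eq:pusher}, with the ports interchanged, the pusher
for $r_q$ is on $r_q$.

The enabler of $q$ is present, so the sensor of $q$ feels a pressure between
$W/10$ and $11W/100$ on $s_q$. If the switch is on $r_q$, then
\eqref{eq:sensor} puts this sensor on $s_q$, and the pusher for $r_p$ is
absent. If the switch is on $r_p$, then \eqref{eq:small} and
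\eqref{eq:sensor} put the sensor on $r_q$, and the pusher is on $r_p$.

Let $\Gamma_p$ and $\Gamma_q$ be the total effects of biases, sensors, and
pushers on $r_p$ and $r_q$. We have found the following values.
\begin{center}
\begin{tabular}{llll}
switch on & $\Gamma_p$ & $\Gamma_q$ in release mode &
$\Gamma_q$ in charge mode\\\hline
$r_p$ & $T+3R$ & $T+2R$ & $T-R+\Delta$\\
$r_q$ & $T-2R$ & $8R$ & $T-R$
\end{tabular}
\end{center}
For the link of $p$, the difference in \eqref{eq:link} equals
\[
 \Gamma_p+W\cdot[\text{the switch is on }r_p]-W\cdot[p\text{ is occupied}]-\nu
 \qquad\text{with }0\le\nu<R,
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. The same
formula holds for $q$.

\emph{Release mode.} Both ports are vacant. Suppose that the switch is on
$r_p$. The difference then exceeds $T$ for both links, so both are on their
ports. The switch feels the pressure $T+3R$ on $r_p$ and $T+2R$ on $r_q$,
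and she would move. Hence she is on $r_q$. The difference for the link of
$p$ is then at most $T-2R$, so this link is on $r_p$.

\emph{Charge mode.} Both ports are occupied. Suppose that the switch is on
$r_q$. The difference is then below $T$ for both links, so they are on $r_p$
and $r_q$. The switch feels the pressure $AJ+T-R$ on $r_q$ and $AJ+T-2R$ on
$r_p$, and she would move. Hence she is on $r_p$. The difference for the
link of $p$ is then greater than $T+2R$, so this link is on $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in PLS follows from \eqref{eq:potential}.

\emph{Case (ii).} Consider an equilibrium of the game above, and suppose
that $\chi$ has an unhappy vertex. Let $u$ be the first one. By
Lemma~\ref{lem:steer}, for each neighbor $v$ with $\chi_v=\chi_u$, the edge
$uv$ places a link on the occupied resource of $u$ and no link on the vacant
one. The vertex player of $u$ thus feels a pressure of at least
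$\sum_{v:\chi_v=\chi_u}J_{uv}$ on her current resource. On the other
resource, including a possible probe, she feels at most
$\sum_{v:\chi_v\ne\chi_u}J_{uv}+1/2$. Since $u$ is unhappy and the edge
weights are integers, she gains by moving. This contradiction shows that
$\chi$ is a locally maximal cut.

\emph{Case (i).} The only player-specific costs are the surcharges
\eqref{eq:surcharge}, and each resource is read by at most one probe.
Consider the probe of an input $h$ of any of the circuits, and write
$e=e_h$ and $\beta=\beta_h$. Remove her surcharge, give her $\beta+1$
packets, and lower the intercept of $e$ by $\beta a_e\omega$. After doing
this for all probes, the latencies do not depend on the player.

If the probe keeps $\beta$ packets on $e$, their load cancels the change of
the intercept, and her last packet acts on the other players as before.
Putting it on $e$ also raises the cost of her other packets by
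$\beta a_e\omega$, which reproduces the surcharge. On the profiles in which
every probe has at most one packet on her resource $h^-$, the new game
therefore has the same cost differences as the old one.

It remains to show that every equilibrium is such a profile. Suppose that a
probe has $k\ge2$ packets on $h^-$, and let her move one of them to $e$.
Afterwards the latency of $e$ is at most $H$, so her cost there rises by at
most
\[
 H+\beta a_e\omega\le H+Z_h-\theta_h\le Z_h+2H.
\]
Her cost on $h^-$ falls by the current latency of $h^-$ plus $(k-1)Y_h$.
This is at least
\[
 Z_h-\varepsilon_h+2(k-1)Y_h>Z_h+2H,
\]
because $\varepsilon_h<H$ and $Y_h\ge16H$. The move is profitable. Every
equilibrium of the new game is thus an equilibrium of the old one and gives
a locally maximal cut.
\end{proof}

\section{Open Problems}
\label{sec:open}

\subsection{Restricted weights}

Our reduction uses weights whose ratios are exponentially large, and it also
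uses very different slopes. Corollary~\ref{cor:packets} handles equal
weights, and Theorem~\ref{thm:hard} says nothing about the cases in between.
\emph{Can weighted packet games with player-independent slopes be solved in
polynomial time if the weights are bounded integers?} The circuits of
Lemma~\ref{lem:circuit} do not survive this restriction, since a probe must
be much lighter than the player whom she observes.

\subsection{Weaker influence of a player's own load}

The factor $n/(n+1)$ arises because a player's own load and the total load
have the same coefficient in her marginal cost. Suppose instead that the
marginal cost is $a_{i,e}(L_e+\vartheta_{i,e}x_{i,e})+b_{i,e}$ with
$\vartheta_{i,e}\in[0,1]$. The value $\vartheta_{i,e}=0$ describes nonatomic
players, for whom the response need not be unique and our contraction is
lost. \emph{Is there a strongly polynomial algorithm for all such
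coefficients?} The count of defects does not involve the contraction factor,
but both the error bounds and the method for reducing the error would have
to be replaced.

\end{document}
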